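\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\bD}{\mathbf D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ov}{\overline}
\newcommand{\Sh}{S_{\heartsuit}}
\newcommand{\Sf}{S_{for}}
\newcommand{\Mo}{M_{\circ}}
\newcommand{\Ko}{K_{\circ}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\Rq}{R((q))^{\wedge}}

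\begin{document}
\title{Differential Fourier expansions and analytic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F85, 11G18}

\begin{abstract}
We determine, in every order $r\geq 1$, the kernel and the image of the differential Fourier expansion map. On any open subset of a modular curve, supersingular points allowed, the kernel is generated by one function and its first $r-1$ Fermat quotients. The Fourier expansions that occur in order $r$ are exactly the $r$-analytic vectors in Katz's ring of $p$-adic modular functions. This yields an explicit test for a series to be an expansion, and a $\delta$-expansion principle with the optimal loss of order. We also describe the kernel and the image for generically ordinary families of any dimension, with any monodromy, at every prime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
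Let $p\geq 5$ be a prime and $R$ the completed maximal unramified extension of $\Z_p$. Let $\phi$ be its Frobenius and $\delta a=(\phi(a)-a^p)/p$. We write $D\langle t\rangle$ for the $p$-adic completion of a polynomial ring $D[t]$.

Let $X$ be a non-empty open subset of the $p$-adic completion of $X_1(N)_R$. Here $p\nmid N$ and $N>3$, and $N>4$ if $X$ contains a cusp. Let $X^{\circ}\subset X$ be the ordinary locus and $V\to X$ the $\mathbb G_m$-torsor of bases of the Hodge bundle. Buium's \emph{$\delta$-modular functions of order $r$} \cite{difmod,book} are the functions on the $r$-th $p$-jet space of $V$. They form a ring $M^r$, and we put $M^{\infty}=\bigcup M^r$. The Tate curve gives the \emph{$\delta$-Fourier expansion map}
$$E^r:M^r\to \Sf^r:=\Rq\langle q',\dots,q^{(r)}\rangle ,$$
whose image is denoted by $\Sh^r$. Setting $q'=\dots=q^{(r)}=0$ gives the \emph{Fourier expansion map} $M^r\to\Rq$.

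Two forms of order one are basic \cite{difmod,Barcau}. If $X$ has no cusps, there is a form $f^1$ of weight $-1-\phi$ with expansion
$$\Psi=\frac1p\log\Big(1+p\,\frac{q'}{q^p}\Big).$$
If $X=X^{\circ}$, there is a form $f^{\partial}$ of weight $\phi-1$ with expansion $1$.

Buium and Saha \cite[Theorems 1.1--1.4]{BS} studied the two expansion maps on $M^{\infty}$, for $X$ without cusps and without supersingular points. They showed that the first kernel is the $p$-adic closure of the ideal generated by all $\delta^i(f^{\partial}-1)$, and that for the second kernel one must add all $\delta^if^1$. They showed that the first map has torsion free cokernel, and that its image reduces mod $p$ to an ind-\'etale $\Z_p^{\times}$-extension of the ring of forms of weight zero. When $X$ is the whole ordinary locus of $Y_1(N)$, they showed that the image of the second map contains the divided congruences and is dense in Katz's ring. For Shimura curves they obtained a weaker statement \cite[Theorem 2.9]{BS}. Further elements of the image were constructed in \cite{newforms}. We know of no sharper description of these kernels or images.

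\subsection{Aim of the paper}
We have two aims.

1) For modular curves we compute the kernels in each finite order, without taking closures and without assuming ordinarity. We also identify the images exactly.

2) We extend the description to families of any dimension, with no hypothesis on the prime or on the monodromy.

\subsection{The theory for modular curves}
Throughout this subsection $r\geq 1$.

\begin{theorem}\label{T1}
There is $g\in M^1$ with $E^1(g)=0$ and $g\equiv E_{p-1}-1 \bmod p$. If $X=X^{\circ}$ one may take $g=f^{\partial}-1$. For any such $g$,
$$\ker E^r=(g,\delta g,\dots,\delta^{r-1}g),$$
and this ideal cannot be generated by fewer than $r$ elements. If $X$ has no cusps, the kernel of the Fourier expansion map on $M^r$ is
$$(g,\delta g,\dots,\delta^{r-1}g,\ f^1,\delta f^1,\dots,\delta^{r-1}f^1).$$
\end{theorem}

Let $\W\subset\Rq$ be the ring of functions on the Igusa tower over $X^{\circ}$. For $X=Y_1(N)$ this is Katz's ring of generalized $p$-adic modular functions \cite{Katzgen}. The group $\Z_p^{\times}$ acts on $\W$. Call $f\in\W$ \emph{$r$-analytic} if, for each $a\in\Z_p^{\times}$, the function $s\mapsto(a+p^rs)\cdot f$ on $\Z_p$ is given by an element of $\W\langle s\rangle$. These elements form a ring $\W_r$.

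\begin{theorem}\label{T2}
The image of the Fourier expansion map on $M^r$ is $\W_r$. If $X$ has no cusps, then
$$\Sh^r=\W_r\langle\Psi,\delta\Psi,\dots,\delta^{r-1}\Psi\rangle ,$$
a ring of restricted power series in $r$ independent variables.
\end{theorem}

The ring $\W_r$ can be written down. Let $\Lambda\subset\W$ be the ring of invariants of $1+p\Z_p$. Put $\phi_0(\sum a_mq^m)=\sum\phi(a_m)q^{pm}$ and $\delta_0f=(\phi_0f-f^p)/p$. For $l=\sum l_jp^j$ with $0\leq l_j<p$ set
$$b_j=\delta_0^j\Big(\frac{E_{p-1}(q)-1}{p}\Big),\qquad \beta_l=\prod_j b_j^{l_j},\qquad e_r(l)=\sum_{i\geq r}\lfloor l/p^i\rfloor .$$
Let $v(f)$ be the least valuation of a Fourier coefficient of $f$.

\begin{theorem}\label{T3}
Each $f\in\W$ is uniquely a sum $\sum_{l\geq0}f_l\beta_l$ with $f_l\in\Lambda$ and $f_l\to0$.

1) The series $f$ is the Fourier expansion of an element of $M^r$ if and only if the numbers $v(f_l)-e_r(l)$ are non-negative and tend to infinity.

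2) It is the Fourier expansion of an element of $M^{\infty}$ if and only if $\liminf v(f_l)/l>0$. In particular $\sum_jp^jb_j\in\W$ is not such an expansion.

3) A divided congruence involving only weights less than $(p-1)p^r$ is the Fourier expansion of an element of $M^r$.
\end{theorem}

In finite order the cokernel of $E^r$ does have torsion. The next theorem measures it.

\begin{theorem}\label{T4}
Let $s\geq0$ and $0\leq\nu\leq\sum_{i=1}^sp^i$. If $F\in\Sh^r$ is divisible by $p^{\nu}$ in $\Sf^r$, then $F/p^{\nu}\in\Sh^{r+s}$. For all $r$ and $s$ this is false with $\nu=1+\sum_{i=1}^sp^i$.
\end{theorem}

\subsection{Variants}
The following is a rough form of our main result, Theorem \ref{main}. Here $V$ is the torsor of bases of a Hodge bundle of rank $n$, and expansions are taken at an ordinary point.

\begin{theorem}\label{T5}
Let $p$ be any prime. Consider an abelian scheme of relative dimension $n$ over a smooth affine $R$-scheme with connected reduction, having at least one ordinary fibre mod $p$. Let $\Gamma\subset GL_n(\Z_p)$ be its $p$-adic monodromy group.

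The kernel of the $\delta$-Serre--Tate expansion map on $M^{\infty}$ is generated by finitely many elements and their iterated Fermat quotients, and the cokernel is torsion free. The image of $M^r$, for $r\geq1$, is the ring of $r$-analytic functions on the $r$-th jet space of a component of the Igusa tower. If $\Gamma=GL_n(\Z_p)$, the kernel on $M^r$ is generated by the entries of $g,\dots,\delta^{r-1}g$ for a single $n\times n$ matrix $g$ of order one.
\end{theorem}

This covers Shimura curves and affine open subsets of Siegel varieties. For Siegel $\delta$-modular forms see \cite{BB,BV}. Projective bases with ample Hodge determinant are also allowed. We do not treat bases that are neither affine nor projective, such as a whole Siegel variety of genus at least $2$. Nor do we treat the theory for several primes in \cite{BS}.

\subsection{The method and its sources}
The Hodge bundle becomes trivial on the Igusa tower. After this base change the expansion map turns into the map that evaluates a $\delta$-function on $GL_n$ at the points of $\Gamma$. We compute the latter map and descend.

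Several ingredients are due to others. Buium, Ralph and Simanca \cite{BRS} proved that the $\delta$-functions of order $r$ on $\Z_p$ are the analytic functions of level $r$. Lemma \ref{eval} is a matrix version of their theorem which also records the relations. Neighbourhoods of the Igusa tower inside the Hodge torsor are the basis of \cite{AIS,Pilloni}. Artin--Schreier generators of the tower go back to Katz \cite{Katzgen}, and generators obtained by iterating a Fermat quotient occur in the work of Hopkins and Laures; see \cite{Laures}. The exponents $e_r(l)$ come from a theorem of Amice \cite{Amice}.

\subsection{Plan of the paper}
Section 2 states and proves Theorem \ref{main} in an axiomatic setting. Section 3 applies it to modular curves, proving Theorems \ref{T1}--\ref{T4}, and then to other families.

\section{The axiomatic theory}

\subsection{Review of concepts and terminology from \cite{char,book}}
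In this section $p$ is any prime and $k=R/pR$. ``Complete'' means $p$-adically complete and separated. A bar denotes reduction mod $p$. The operators $\phi$ and $\delta$ act entrywise on matrices, and $c^{(p^i)}$ is the matrix of $p^i$-th powers of the entries of $c$.

We use the following form of Nakayama's lemma without further comment. A map from a complete module to a separated one is surjective if it is so mod $p$. If the target is also torsion free, the map is bijective if it is so mod $p$. In particular, let $D\to D'$ be a surjection from a complete ring to a torsion free ring, with kernel $K$. Then $K/pK=\ker(\ov D\to\ov{D'})$, and finitely many elements generating this ideal mod $p$ generate $K$, provided they lie in $K$.

A \emph{prolongation sequence} will be an inductive system $(D^r)$ of complete torsion free rings, with compatible ring homomorphisms $\phi:D^r\to D^{r+1}$ such that $\phi(a)\equiv a^p \bmod p$. We put $\delta a=a'=(\phi(a)-a^p)/p$ and $a^{(i)}=\delta^ia$. For $a,b\in D^r$ one has
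\begin{equation}\label{rules}
\delta(a+b)-\delta a-\delta b\in abD^r,\qquad \delta(ab)=b^p\delta a+\phi(a)\delta b .
\end{equation}
For an ideal $J\subset D^r$, let $J^+\subset D^{r+1}$ be the ideal generated by $J$ and $\delta J$. By (\ref{rules}), if $J=(h_{\alpha})$ then $J^+=(h_{\alpha},\delta h_{\alpha})$. Hence $J\mapsto J^+$ commutes with extension along morphisms of prolongation sequences.

A smooth formal scheme $Z$ over $R$ or $\Z_p$ has $p$-jet spaces $J^r(Z)$, compatible with open immersions. If $Z$ is affine, the rings $\cO(J^r(Z))$ form the universal prolongation sequence over the base receiving a map from $\cO(Z)$. They are noetherian, and topologically generated by the $\delta^i\cO(Z)$ with $i\leq r$. If $t$ is a system of \'etale coordinates on $Z$, then
$$\cO(J^r(Z))=\cO(Z)\langle t',\dots,t^{(r)}\rangle .$$

\begin{lemma}\label{triang}
Let $(D^r)$ be a prolongation sequence. Let $t$ be a column vector and $c$ a square matrix over $D^0$. Let $w$ be a column vector with $w\in ct'+D^0+pD^1$, entrywise. Then for all $i\geq1$
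$$\delta^{i-1}w\in c^{(p^{i-1})}t^{(i)}+D^{i-1}+pD^i .$$
\end{lemma}

\begin{proof}
Use induction on $i$. By (\ref{rules}), the map $\delta$ on $D^i$ is additive modulo $D^i+pD^{i+1}$. Modulo this subgroup it kills $D^{i-1}$. It also kills $pD^i$, since $\delta(pe)=(1-p^{p-1})e^p+p\,\delta e$. For $a\in D^0$ it sends $at_j^{(i)}$ to $a^pt_j^{(i+1)}$.
\end{proof}

\subsection{Framed families}
Let $X$ be a smooth formal scheme over $R$ with $\ov X$ connected. Let $\cF$ be a commutative formal Lie group of dimension $n\geq1$ over $X$, and $L$ its bundle of invariant $1$-forms. We assume that \emph{either $X$ is affine, or $X$ is projective and $\det L$ is ample}.

Let $V\to X$ be the $GL_n$-torsor of bases of $L$. Write $\omega_V$ for the tautological basis, as a column. The Verschiebung defines a matrix $H$ of functions on $\ov V$ by $\mathrm{Ver}^*\omega_V=H\omega_V^{(p)}$. Its determinant is a section of $(\det L)^{p-1}$ on $\ov X$. The locus $X^{\circ}$ where it is invertible is therefore affine. We assume that $X^{\circ}$ is non-empty, and put
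$$S^r=\cO(J^r(X^{\circ})),\qquad M^r=\cO(J^r(V)),\qquad \Mo^r=\cO(J^r(V|_{X^{\circ}})).$$
Since $\ov{J^r(V)}$ is smooth and connected, $\ov{M^r}\subset\ov{\Mo^r}$ and $M^r\subset\Mo^r$.

Over $X^{\circ}$ the group $\cF$ is of multiplicative type. The isomorphisms $\cF\simeq\widehat{\mathbb G}_m^n$ form a pro-\'etale $GL_n(\Z_p)$-torsor over $X^{\circ}$, the \emph{Igusa tower}. On it, the standard forms on $\widehat{\mathbb G}_m^n$ give a basis $\omega_{can}$ of $L$, and $\mathrm{Ver}^*\omega_{can}=\omega_{can}^{(p)}$ mod $p$.

\begin{definition}
A \emph{frame} consists of a map $S^0\to\Sf$ and a lift of this point of $X^{\circ}$ to the Igusa tower, where $\Sf$ is of one of two kinds. In the \emph{Serre--Tate case}, $\Sf=R[[q]]$ is the completed local ring at a $k$-point of $X^{\circ}$, and $q$ is a tuple of variables. In the \emph{Fourier case}, $X$ is open in a modular curve and $\Sf=\Rq$, with the map and its lift given by the Tate curve. We call $X$, with $\cF$ and a frame, a \emph{framed family}.
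\end{definition}

Put $\Sf^r=\Sf\langle q',\dots,q^{(r)}\rangle$. Evaluation at $\omega_V=\omega_{can}$ gives a map $\Mo^0\to\Sf$. By universality it extends to maps $E^r:\Mo^r\to\Sf^r$. We set
$$K^r=\ker(E^r|_{M^r}),\qquad \Ko^r=\ker E^r,\qquad \Sh^r=E^r(M^r).$$
An upper index $\infty$ denotes the union over $r$.

\subsection{The rings $T^r$ and $\W_r$}
Let $\W$ be the ring of functions on the connected component of the Igusa tower that contains the frame. Let $\Gamma\subset GL_n(\Z_p)$ be the stabilizer of this component. It is a closed subgroup, the \emph{monodromy group}. We normalize its action on $\W$ by $\gamma(\omega_{can})=\gamma^{-1}\omega_{can}$. The ring $\W$ is the completed union of connected finite \'etale $\Gamma/U$-Galois $S^0$-algebras $\W(U)$, where $U$ runs over the open normal subgroups. Put
$$T^r=\W\hot_{S^0}S^r .$$
By \'etaleness, $\phi$ extends uniquely to make $(T^r)$ a prolongation sequence. By uniqueness, $\phi$ commutes with $\Gamma$ and with the maps $T^r\to\Sf^r$ given by the frame.

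\begin{lemma}\label{principle}
The map $\ov{T^r}\to\ov{\Sf^r}$ is injective. Hence $T^r\subset\Sf^r$, with torsion free cokernel.
\end{lemma}

\begin{proof}
Each $\ov{\W(U)}$ is smooth and connected, so it is a domain. It is integral over $\ov{S^0}$, and $\ov{S^0}$ injects into the domain $\ov{\Sf}$. Therefore $\ov{\W}$ injects into $\ov{\Sf}$.

The ring $\ov{T^r}$ is flat over the domain $\ov{S^0}$, so it injects into its localizations. Thus we may shrink $X^{\circ}$, keeping the frame, and assume that it has \'etale coordinates $t$. Then $\ov{T^r}=\ov{\W}[t',\dots,t^{(r)}]$. The matrix $\partial t/\partial q$ is invertible over $\Sf$, and Taylor's formula gives
$$t'\in(\partial t/\partial q)^{(p)}q'+\Sf+p\Sf^1 .$$
By Lemma \ref{triang}, the entries of $t',\dots,t^{(r)}$ are free polynomial generators of $\ov{\Sf^r}$ over $\ov{\Sf}$.
\end{proof}

A \emph{disc of level $r$}, for $r\geq1$, is a set $a+p^r\mathrm{Mat}_n(\Z_p)$ with $a\in GL_n(\Z_p)$. Let $\cC_r$ be the ring of functions $F:GL_n(\Z_p)\to\Z_p$ such that each $F(a+p^rs)$ is given by an element of $\Z_p\langle s\rangle$. Here $s$ is a matrix of variables. Thus $\cC_r$ is a product of copies of $\Z_p\langle s\rangle$, one for each disc. Let $B_r$ be the image of $\cC_r$ in the ring $C(\Gamma,\Z_p)$ of continuous functions on $\Gamma$. It is complete and torsion free.

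Any complete torsion free $\Z_p$-module $P$ is the completion of a free module. It follows that the map
\begin{equation}\label{inj}
P\hot_{\Z_p}B_r\to P\hot_{\Z_p}C(\Gamma,\Z_p)=C(\Gamma,P)
\end{equation}
is injective. For $f\in T^m$ let $o_f:\Gamma\to T^m$ be the orbit map $\sigma\mapsto\sigma(f)$. We call $f$ \emph{$r$-analytic} if $o_f\in T^m\hot B_r$. We call it \emph{locally analytic} if $o_f$ is a locally analytic map to the Banach space $T^m[1/p]$. Let $\W_r$ be the ring of $r$-analytic elements of $\W=T^0$.

\begin{theorem}\label{main}
Let $X$ be a framed family and $r\geq1$.

1) $\Sh^r$ is the ring of $r$-analytic elements of $T^r$, and $\Sh^r=\W_r\hot_{S^0}S^r$. In particular $E^r(M^r)=E^r(\Mo^r)$.

2) The ideal $K^r$ is finitely generated. There is an integer $r_0$, depending only on $\Gamma\subset GL_n(\Z_p)$, such that $K^{r+1}=(K^r)^+$ for all $r\geq r_0$.

3) Assume that $\Gamma=GL_n(\Z_p)$, and that $H$ lifts to a matrix over $M^0$; the latter is automatic if $X$ is affine. Then there is a matrix $g$ over $K^1$ with $g\equiv H-1\bmod p$. For any such $g$, the $rn^2$ entries of $g,\delta g,\dots,\delta^{r-1}g$ generate $K^r$. No smaller set generates $K^r$.

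4) $\Sh^{\infty}$ is the ring of locally analytic elements of $T^{\infty}$. The group $\Sf^{\infty}/\Sh^{\infty}$ is torsion free, and
$$\ov{\Sh^{\infty}}=\ov{\W}\otimes_{\ov{S^0}}\ov{S^{\infty}} .$$
This ring is a domain and an ind-\'etale $\Gamma$-Galois extension of $\ov{S^{\infty}}$.
\end{theorem}

The proof rests on four lemmas.

\subsection{$\delta$-functions on $\Gamma$}
Let $y$ be an $n\times n$ matrix of variables. The jet rings of $GL_n$ over $\Z_p$ are
$$A^r=\Z_p[y,y',\dots,y^{(r)},1/\det y]^{\wedge}.$$
Sending $y^{(i)}$ to $\sigma\mapsto\delta^i\sigma$ defines a map $ev:A^r\to C(GL_n(\Z_p),\Z_p)$. It commutes with $\delta$, where $\delta F=(F-F^p)/p$ on functions.

\begin{lemma}\label{eval}
For $r\geq1$ the image of $ev$ is $\cC_r$. Its kernel is the ideal $\fa_r$ generated by the entries of $\delta^i(\phi(y)-y)$ for $0\leq i<r$.
\end{lemma}

\begin{proof}
Take $c\in\Z_p$, $m\geq1$ and a polynomial $P$ over $\Z_p$ in one variable $s$. The binomial formula shows that, as a function on $\Z_p$,
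$$\delta(c+p^mP)=\delta c+p^{m-1}(P+pP_1)$$
for some polynomial $P_1$ over $\Z_p$. By induction,
\begin{equation}\label{digit}
\delta^i(a+p^rs)\in\delta^ia+p^{r-i}(s+p\Z_p[s]),\qquad 0\leq i\leq r .
\end{equation}
So $ev(A^r)\subset\cC_r$. Formula (\ref{digit}), used for all $r$, also shows that $a\mapsto(a,\delta a,\dots,\delta^{r-1}a)\bmod p$ is a bijection $\Z/p^r\to\F_p^r$.

By (\ref{rules}), $\delta(a-b)\equiv\delta a-\delta b$ modulo $(a-b)$. Since $\phi\delta=\delta\phi$, induction shows that $\fa_r$ is also generated by the entries of $\phi(y^{(i)})-y^{(i)}$ for $i<r$. These are killed by $ev$. They reduce mod $p$ to $z^p-z$, where $z$ runs over the entries of $y,\dots,y^{(r-1)}$.

Hence $A^r/(p,\fa_r)$ is a product of copies of $\F_p[y^{(r)}]$, indexed by the set $GL_n(\F_p)\times\mathrm{Mat}_n(\F_p)^{r-1}$. By the bijection above, this set is the set of discs of level $r$. By (\ref{digit}), $ev$ sends the factor attached to a disc with centre $a$ to the corresponding factor $\F_p[s]$ of $\ov{\cC_r}$, by $y^{(r)}\mapsto\delta^ra+s$. So $A^r/(p,\fa_r)\to\ov{\cC_r}$ is bijective, and the lemma follows.
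\end{proof}

Let $I_r$ be the kernel of the surjection $A^r\to B_r$. If $\Gamma=GL_n(\Z_p)$, then $I_r=\fa_r$.

\begin{lemma}\label{finite}
There is $r_0\geq1$ such that the following hold for $r\geq r_0$.

1) Each disc of level $r$ meeting $\Gamma$ has affine coordinates $(\xi,\eta)$, identifying it with $\Z_p^{n^2}$, in which $\Gamma$ is a graph $\eta=\rho(\xi)$ with $\rho$ a tuple in $\Z_p\langle\xi\rangle$.

2) $I_{r+1}=I_r^+$.
\end{lemma}

\begin{proof}
By the $p$-adic Cartan theorem \cite[Part II, Ch.~V]{Serre}, $\Gamma$ is an analytic submanifold of $GL_n(\Z_p)$. Choose $\Z_p$-linear coordinates $(\xi,\eta)$ on $\mathrm{Mat}_n(\Z_p)$ in which its Lie algebra is $\eta=0$. Near $0$, the set $\Gamma-1$ is the graph of a convergent series $\rho_0(\xi)$ with no constant or linear terms. For large $r$, the series $p^{-r}\rho_0(p^r\xi)$ is restricted and integral. This proves 1) for the disc containing $1$. The other discs are reached by left translation by $\Gamma$.

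For 2), let $J_r\subset\cC_r$ be the ideal of functions vanishing on $\Gamma$. By Lemma \ref{eval}, $I_r=ev^{-1}(J_r)$ and $\fa_{r+1}=\fa_r^+\subset I_r^+$. So it suffices to show that $J_r$ and $\delta J_r$ generate $J_{r+1}$. This can be checked on each disc of level $r+1$.

On a disc of level $r$ that misses $\Gamma$, the ideal $J_r$ is the unit ideal. On a disc as in 1), it is generated by the components of $\chi=\eta-\rho(\xi)$, because a restricted series vanishing at all $\Z_p$-points is zero. Consider a subdisc $(\xi,\eta)=(\xi_0,\eta_0)+p(\xi_1,\eta_1)$. If $\chi(\xi_0,\eta_0)\not\equiv0\bmod p$, then some component of $\chi$ is a unit on the subdisc. Otherwise $\chi=p\chi_1$, where
$$\chi_1=\eta_1-\big(\rho(\xi_0+p\xi_1)-\eta_0\big)/p$$
is again the equation of an integral restricted graph. So the components of $\chi_1$ generate $J_{r+1}$ on the subdisc. Componentwise, $\delta\chi=\chi_1(1-p^{p-1}\chi_1^{p-1})$, and the second factor is a unit.
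\end{proof}

\subsection{Descent}
A \emph{$\Gamma$-lattice} is a complete torsion free $\Z_p$-module $P$ with a linear action of $\Gamma$, such that every element of every $P/p^mP$ has open stabilizer. For a complete torsion free $S^0$-algebra $Q$, put
$$\tQ=\W\hot_{S^0}Q,\qquad \bD_Q(P)=(\tQ\hot_{\Z_p}P)^{\Gamma}.$$

\begin{lemma}\label{descent}
The module $\bD_Q(P)$ is complete and torsion free. The functor $\bD_Q$ preserves short exact sequences of $\Gamma$-lattices, and
$$\tQ\hot_Q\bD_Q(P)=\tQ\hot_{\Z_p}P,\qquad \bD_Q(P)=\bD_{S^0}(P)\hot_{S^0}Q .$$
A map of complete torsion free $Q$-modules is surjective (respectively bijective) if it becomes so after applying $\tQ\hot_Q-$.
\end{lemma}

\begin{proof}
Put $P_m=(\tQ/p^m)\otimes P$. This module is the union of the $P_m^U$. Galois descent along the finite extension $\W(U)\otimes_{S^0}Q/p^m$ of $Q/p^m$ gives $P_m^U=\W(U)\otimes_{S^0}P_m^{\Gamma}$. Taking the union,
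$$P_m=(\tQ/p^m)\otimes_QP_m^{\Gamma}.$$
Now $\tQ/p^m$ is faithfully flat over $Q/p^m$. Hence $P_m^{\Gamma}$ is flat over $\Z/p^m$, is exact in $P$, commutes with base change in $Q$, and equals $P_{m+1}^{\Gamma}/p^m$. Passing to the limit over $m$ proves the first assertions. The last one follows from faithful flatness mod $p$.
\end{proof}

Let $\gamma\in\Gamma$ act on $A^r$, compatibly with $\delta$, by $y\mapsto\gamma^{-1}y$. Let it act on functions by $(\gamma F)(\sigma)=F(\gamma^{-1}\sigma)$. If $\gamma\equiv1\bmod p^{m+r}$, then $\gamma$ acts trivially on $A^r/p^m$, because $\delta$ weakens a congruence by at most one power of $p$. So
\begin{equation}\label{ses}
0\to I_r\to A^r\to B_r\to0
\end{equation}
is an exact sequence of $\Gamma$-lattices.

A function $F\in C(\Gamma,\tQ)$ is invariant exactly when $F(\sigma)=\sigma(F(1))$ for all $\sigma$. Thus evaluation at $1$ identifies $\bD_Q(C(\Gamma,\Z_p))$ with $\tQ$. By (\ref{inj}), it identifies $\bD_{S^m}(B_r)$ with the ring of $r$-analytic elements of $T^m$. In particular $\bD_{S^0}(B_r)=\W_r$.

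\subsection{The non-ordinary locus}

\begin{lemma}\label{localize}
Some positive power $h$ of $\det H$ lies in $\ov{M^0}$ and satisfies $\ov{M^r}[1/h]=\ov{\Mo^r}$ for all $r\geq0$.
\end{lemma}

\begin{proof}
If $X$ is affine, take $h=\det H$; jets commute with localization.

Let $X$ be projective. The algebraic functions on $V$ are generated, as a sheaf of algebras on $X$, by the images of $L^{\oplus n}$ and $(\det L)^{-1}$. So any element of $\ov{\Mo^0}$ comes from a section over $\ov{X^{\circ}}$ of a vector bundle $\mathcal E$ on $X$ that maps to this sheaf. For large $m$, its product with $(\det H)^m$ extends to a section of $\mathcal E\otimes(\det L)^{m(p-1)}$ over $\ov X$. This section lifts to $X$ by Serre vanishing.

In particular some power $h$ of $\det H$ lifts to an element $\tilde h\in M^0$, and $\ov{M^0}[1/h]=\ov{\Mo^0}$. Since $\phi(\tilde h)\equiv\tilde h^p \bmod p$, the rings $M^r[1/\tilde h]^{\wedge}$ form a prolongation sequence. It maps to $(\Mo^r)$, bijectively in order $0$. The $r$-th map is therefore surjective, because $\Mo^r$ is topologically generated by the $\delta^i\Mo^0$ with $i\leq r$. It is injective mod $p$ because $\ov{M^r}\subset\ov{\Mo^r}$.
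\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: trivializing $V$.} Put $\tM^r=T^r\hot_{S^r}\Mo^r$. These rings form a prolongation sequence. Define $y\in GL_n(\tM^0)$ by $\omega_{can}=y\,\omega_V$. We claim that the induced map
\begin{equation}\label{triv}
T^r\hot_{\Z_p}A^r\to\tM^r
\end{equation}
is an isomorphism. This is local on $X^{\circ}$, so we may choose a basis $\omega$ of $L$. Write
\begin{equation}\label{xu}
\omega=x\,\omega_V=u\,\omega_{can},\qquad u\in GL_n(\W).
\end{equation}
Then $\tM^r=T^r[x,\dots,x^{(r)},1/\det x]^{\wedge}$. The substitutions $y=u^{-1}x$ and $x=uy$, extended by $\delta$, are mutually inverse. This proves the claim.

Let $\Gamma$ act on $\tM^r$ through $T^r$. Then $\gamma(y)=\gamma^{-1}y$, so (\ref{triv}) is equivariant. By Lemma \ref{descent}, $\Mo^r=\bD_{S^r}(A^r)$. The composite
$$\Mo^r=\bD_{S^r}(A^r)\to\bD_{S^r}(B_r)\subset T^r\subset\Sf^r$$
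is the specialization $y=1$, that is, $\omega_V=\omega_{can}$. This specialization commutes with $\delta$, so the composite is $E^r$. Applying $\bD_{S^r}$ to (\ref{ses}), we obtain
\begin{equation}\label{core}
E^r(\Mo^r)=\bD_{S^r}(B_r)=\W_r\hot_{S^0}S^r,\qquad \Ko^r=\bD_{S^r}(I_r).
\end{equation}

\emph{Step 2: the kernel over $X^{\circ}$.} The ideals $\Ko^r$ and $I_r$ are finitely generated. So the equality $T^r\hot_{S^r}\Ko^r=T^r\hot I_r$ reads
$$\Ko^r\tM^r=I_r\tM^r .$$
Conversely, suppose that $h_1,\dots,h_m\in\Ko^r$ generate $I_r\tM^r$. Then they generate $\Ko^r$, by the last assertion of Lemma \ref{descent} applied to $(\Mo^r)^{\oplus m}\to\Ko^r$.

Take $r\geq r_0$ as in Lemma \ref{finite}. The ideal $(\Ko^r)^+\subset\Ko^{r+1}$ extends to $I_r^+\tM^{r+1}=I_{r+1}\tM^{r+1}$. Hence $(\Ko^r)^+=\Ko^{r+1}$.

The matrix
$$f^{\partial}:=y^{-1}\phi(y)$$
is $\Gamma$-invariant, so its entries lie in $\Mo^1$. Clearly $E^1(f^{\partial})=1$. Modulo $p$ we have
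$$\mathrm{Ver}^*\omega_V=y^{-1}\omega_{can}^{(p)}=y^{-1}y^{(p)}\omega_V^{(p)}.$$
So $f^{\partial}\equiv H\bmod p$ in $\tM^1$, hence in $\Mo^1$.

Since $f^{\partial}-1=y^{-1}(\phi(y)-y)$, the entries of the $\delta^i(f^{\partial}-1)$ with $i<r$ generate $\fa_r\tM^r$. If $\Gamma=GL_n(\Z_p)$, they therefore generate $\Ko^r$.

\emph{Step 3: passing from $X^{\circ}$ to $X$.} Let $r\geq1$ and $D=E^r(\Mo^r)$. Since $f^{\partial}$ maps to $1$ in $D$, the matrix $H$ maps to $1$ in $\ov D$. So does the element $h$ of Lemma \ref{localize}. By that lemma,
\begin{equation}\label{same}
\ov{M^r}/(h-1)=\ov{\Mo^r}/(h-1).
\end{equation}
Hence $\ov{M^r}\to\ov D$ is surjective, and so is $M^r\to D$. Together with (\ref{core}) this proves 1).

It follows that $K^r/pK^r=\ker(\ov{M^r}\to\ov D)$. This ideal contains $h-1$, and the ring (\ref{same}) is noetherian. Hence $K^r$ is finitely generated.

Let $J\subset K^r$ be a finitely generated ideal whose image in $\ov{M^r}$ contains $h-1$. Then
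\begin{equation}\label{crit}
J=K^r\iff J\Mo^r=\Ko^r .
\end{equation}
Indeed $M^r/(p,J)=\Mo^r/(p,J)$ by (\ref{same}), and each side of (\ref{crit}) says that this ring maps isomorphically to $\ov D$.

Taking $J=K^r$ gives $K^r\Mo^r=\Ko^r$. Next take $J=(K^r)^+$ in order $r+1$, with $r\geq r_0$. By Step 2 we get $(K^r)^+=K^{r+1}$. This proves 2).

Now assume the hypotheses of 3). The entries of $H-1$ lie in $K^1/pK^1$, so $g$ exists. The matrices $g$ and $f^{\partial}-1$ have entries in $\Ko^1$. They are congruent modulo $p\Mo^1\cap\Ko^1=p\Ko^1$. So the entries of $g$ generate $\Ko^1$. By Step 2 and the operation $J\mapsto J^+$, the entries of $g,\dots,\delta^{r-1}g$ generate $\Ko^r$. The ideal they generate in $\ov{M^r}$ contains $h-1$. By (\ref{crit}) they generate $K^r$.

For minimality, note that $\ov{T^r}\otimes_{\ov{S^r}}\ov D=\ov{T^r}\otimes\ov{\cC_r}$ is a finite product of polynomial rings in $n^2$ variables over $\ov{T^r}$. Since $\ov{T^r}$ is integral and faithfully flat over $\ov{S^r}$, we get $\dim\ov D=\dim\ov{S^r}+n^2$. The domain $\ov{\Mo^r}$ has dimension $\dim\ov{S^r}+(r+1)n^2$. By Krull's theorem $\Ko^r$ needs at least $rn^2$ generators, and hence so does $K^r$. This proves 3).

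\emph{Step 4: infinite order.} An $r$-analytic element is locally analytic. Conversely, let $f\in T^m$ be locally analytic. Use compactness of $\Gamma$ and the coordinates of Lemma \ref{finite}. For large $r$, on each disc of level $r$ meeting $\Gamma$, the map $o_f$ is a restricted power series in $\xi$ over $T^m[1/p]$. Its constant term is a value of $o_f$, so it is integral. The other coefficients become integral when $r$ is increased. Thus $f$ is $r$-analytic for large $r$, and $f\in\Sh^{\infty}$ by 1).

If $f\in\Sf^{\infty}$ and $pf\in\Sh^{\infty}$, then $f\in T^{\infty}$ by Lemma \ref{principle}. Also $f$ is locally analytic, so $f\in\Sh^{\infty}$. This proves torsion freeness, and shows that $\ov{\Sh^{\infty}}\to\ov{T^{\infty}}$ is injective. This map is surjective, because the elements of $\W(U)\otimes_{S^0}S^r$ have locally constant orbit maps. Finally, $\ov{T^{\infty}}$ is a domain by Lemma \ref{principle}. This proves 4).
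\end{proof}

\begin{remark}
The hypothesis on $\Gamma$ in 3) is necessary. Suppose that $\sigma\in GL_n(\Z_p)\setminus\Gamma$. The specialization $y=\sigma$ kills every $\delta^i(f^{\partial}-1)$, but it does not kill $I_r$ for large $r$. So the entries of the $\delta^i(f^{\partial}-1)$ generate $\Ko^{\infty}$ if and only if the Igusa tower is connected.
\end{remark}

\section{Application to $\delta$-modular forms}

\subsection{Review of modular curves}
Let $p\geq5$ and let $X$ be as in section 1.1. Take for $\cF$ the formal group of the universal generalized elliptic curve, with the Fourier frame. Either $X$ is affine, or it is the complete curve and $L$ is ample. We use the following facts from \cite{Katz,Katzgen}.

\begin{itemize}
\item $H$ is the Hasse invariant, and it lifts to $E_{p-1}$.
\item $\Gamma=\Z_p^{\times}$, by Igusa's theorem. An element $\sigma$ acts on the expansion of a form of weight $\kappa$ by $\sigma^{\kappa}$.
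\item $\phi_0$ preserves $\W$, lifts Frobenius, and commutes with $\Gamma$. So it preserves $S^0=\W^{\Gamma}$.
\item Away from the cusps there is a Kodaira--Spencer isomorphism $L^{2}\simeq\Omega^1$. It sends $\omega_{can}^2$ to $dq/q$ on the Tate curve.
\end{itemize}

In the notation (\ref{xu}), the element $f^{\partial}$ constructed above is $u^{1-\phi}x^{\phi-1}$. It has weight $\phi-1$ and expansion $1$, so it is the form of that name in \cite[Proposition 2.19]{BS}. The assertions of Theorem \ref{T1} about $g$ and $\ker E^r$ now follow from Theorem \ref{main}, 3).

Let $\pi:\Sf^r\to\Rq$ be the map that sets $q',\dots,q^{(r)}$ equal to $0$. It satisfies $\pi\delta=\delta_0\pi$, so $\pi(S^r)=S^0$. It is the identity on $\W$. By Theorem \ref{main}, 1),
$$\pi(\Sh^r)=\pi(\W_r\hot_{S^0}S^r)=\W_r .$$
This is the first assertion of Theorem \ref{T2}.

\subsection{The form $f^1$}
Assume in this subsection that $X$ has no cusps. We use the existence of a form $f^1\in M^1$ of weight $-1-\phi$ with $E^1(f^1)=\Psi$; see \cite{difmod} and \cite[Proposition 2.18]{BS}. The congruence (\ref{hurl}) below is a local version of the computation of $f^1$ mod $p$ in \cite{Hurlburt}.

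\begin{proof}[End of the proofs of Theorems \ref{T1} and \ref{T2}]
We must show that the map
$$\W_r\langle Z_1,\dots,Z_r\rangle\to\Sh^r,\qquad Z_i\mapsto\delta^{i-1}\Psi ,$$
is bijective. It suffices to do so mod $p$. By Theorem \ref{main} we may assume $X=X^{\circ}$. By Lemma \ref{descent} both sides commute with localization on $X$. So we may assume that $L$ has a basis $\omega$ and that $X$ has an \'etale coordinate $t$. Let $x$ and $u$ be as in (\ref{xu}).

Put $D^i=E^i(M^i)$. These rings form a prolongation sequence. We have
$$D^0=S^0[u,u^{-1}]^{\wedge}\subset\W_1,\qquad D^i=\W_i\langle t',\dots,t^{(i)}\rangle\quad(i\geq1),$$
where the first expression denotes the image of the completion in $\W$.

By its weight, $f^1=\eta\,x^{-1}\phi(x)^{-1}$ with $\eta\in S^1$. So $\eta=u\,\phi(u)\Psi$. By Kodaira--Spencer, $q\,dt/dq=au^2$ for a unit $a\in S^0$. Modulo $p\Sf^1$ we have
$$\Psi\equiv q'/q^p,\qquad t'\equiv\delta_0t+(dt/dq)^pq' .$$
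The class of $u^{1-p}$ mod $p$ is $\Gamma$-invariant, so it lifts to a unit $c_0\in S^0$. We obtain
\begin{equation}\label{hurl}
\eta\equiv a^{-p}c_0\,(t'-\delta_0t)\bmod p\Sf^1 .
\end{equation}
Both sides lie in $S^1$, and $\ov{S^1}\subset\ov{T^1}\subset\ov{\Sf^1}$. So (\ref{hurl}) holds modulo $pS^1$.

Since $\phi(u)\equiv u^p\bmod pD^1$, it follows that $\Psi\in ct'+D^0+pD^1$, where $c=a^{-p}c_0u^{-1-p}$ is a unit of $D^0$. By Lemma \ref{triang}, in the ring $\ov{\Sh^r}=\ov{\W_r}[t',\dots,t^{(r)}]$ we have
$$\delta^{i-1}\Psi\in c^{p^{i-1}}t^{(i)}+\ov{\W_r}[t',\dots,t^{(i-1)}],\qquad 1\leq i\leq r .$$
This is an invertible triangular change of variables. Theorem \ref{T2} follows.

Return to the original $X$. The map $\pi$ kills each $\delta^i\Psi$ and is the identity on $\W_r$. So its kernel on $\Sh^r$ is $(\Psi,\dots,\delta^{r-1}\Psi)$. The inverse image of this ideal in $M^r$ is generated by $K^r$ and $f^1,\dots,\delta^{r-1}f^1$. This completes the proof of Theorem \ref{T1}.
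\end{proof}

\subsection{A basis for Katz's ring}
Cusps are allowed again. We recall Amice's theorem \cite{Amice}; see also \cite[\S I.4]{Colmez}. Let $m\geq0$, and consider the functions on $\Z_p$ that are given on each disc $a+p^m\Z_p$ by an element of $\Z_p\langle s\rangle$, where $z=a+p^ms$. They are exactly the sums
$$\sum_{l\geq0}c_l\,\lfloor l/p^m\rfloor!\binom zl,\qquad c_l\in\Z_p,\quad c_l\to0,$$
and the $c_l$ are unique. Note that $e_r(l)$ is the valuation of $\lfloor l/p^{r-1}\rfloor!$. We also allow $r=\infty$, with $e_{\infty}=0$, $B_{\infty}=C(\Z_p^{\times},\Z_p)$ and $\W_{\infty}=\W$. In that case Amice's theorem is replaced by Mahler's.

\begin{proposition}\label{basis}
For $1\leq r\leq\infty$ we have
$$\W_r=\widehat{\bigoplus}_{l\geq0}\ \Lambda\cdot p^{e_r(l)}\beta_l ,$$
where each summand is free of rank one over $\Lambda$.
\end{proposition}

\begin{proof}
Put $z=(\sigma^{p-1}-1)/p$. The map $\sigma\mapsto(\sigma\bmod p,\ z)$ identifies $\Z_p^{\times}$ with $\F_p^{\times}\times\Z_p$. For finite $r$,
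$$z(a+p^rs)\in z(a)+p^{r-1}\big((p-1)a^{p-2}s+p\Z_p[s]\big).$$
So a disc of level $r$ goes to a disc of radius $p^{1-r}$, by an automorphism of $\Z_p\langle s\rangle$. Therefore, for $r\leq\infty$,
\begin{equation}\label{am}
B_r=\widehat{\bigoplus}_{l\geq0}\ C(\F_p^{\times},\Z_p)\cdot p^{e_r(l)}\binom zl .
\end{equation}

Let $\epsilon=E_{p-1}(q)$. It is a unit of $\W$ and $\epsilon\equiv1\bmod p$, so all $b_j$ lie in $\W$. We have $\sigma(b_0)=b_0+\epsilon z$. Since $\phi_0$ commutes with $\sigma$ and fixes $z\in\Z_p$, induction on $j$ shows that $\sigma(b_j)$ is a polynomial in $z$ over $\W[1/p]$. Its degree is $p^j$ and its leading coefficient is $\pm\epsilon^{p^j}p^{-(p^j-1)/(p-1)}$.

By Legendre's formula, $\sigma(\beta_l)$ is then a polynomial in $z$ of degree $l$ whose leading coefficient is a unit of $\W$ divided by $l!$. Its values lie in $\W$. Taking finite differences gives
$$o_{\beta_l}=\epsilon_l\binom zl+\sum_{m<l}c_{lm}\binom zm,\qquad \epsilon_l\in\W^{\times},\quad c_{lm}\in\W .$$
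The function $e_r$ is non-decreasing. By (\ref{am}), $p^{e_r(l)}\beta_l$ lies in $\W_r$. Moreover, the orbit maps of these elements are obtained from the basis in (\ref{am}) by an invertible triangular matrix over $\W$.

Consider the map
$$\widehat{\bigoplus}_l\Lambda\to\W_r,\qquad (f_l)\mapsto\sum f_l\,p^{e_r(l)}\beta_l .$$
We have $\Lambda=\bD_{S^0}(C(\F_p^{\times},\Z_p))$ and $\W_r=\bD_{S^0}(B_r)$. So after applying $\W\hot_{S^0}-$ the map becomes this triangular change of basis, which is bijective. We conclude by Lemma \ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The expansion of $f$ and assertion 1) follow from Proposition \ref{basis} and Theorem \ref{T2}.

For 2), use the bounds
$$\lfloor l/p^r\rfloor\leq e_r(l)\leq \frac{l}{(p-1)p^{r-1}} .$$
The first shows that the condition is necessary. If the condition holds, the second shows that $v(f_l)-e_r(l)\to\infty$ for large $r$. Increasing $r$ makes $e_r(l)=0$ for the finitely many $l$ at which this difference was negative. The series $\sum p^jb_j$ has $v(f_l)=j$ for $l=p^j$, so it fails the condition.

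For 3), let $f\in R[[q]]$ be a sum of expansions of forms $F_{\kappa}$ over $R[1/p]$, of weights $0\leq\kappa<(p-1)p^r$. Then $f\in\W$ by Lemma \ref{principle}, and
$$\sigma(f)=\sum_{\kappa}\sigma^{\kappa}F_{\kappa}(q)=\sum_{i=0}^{p-2}\sigma^iP_i(z),$$
where the $P_i$ are polynomials over $\W[1/p]$ of degree less than $p^r$. Averaging against the characters of $\mu_{p-1}$ shows that $P_i(\Z_p)\subset\W$. So $P_i$ is a $\W$-linear combination of the $\binom zl$ with $l<p^r$. For these $l$ we have $e_r(l)=0$. By (\ref{am}), $f\in\W_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $\Lambda^m=\Lambda\hot_{S^0}S^m$. Proposition \ref{basis} and Theorem \ref{main} give, for $m\geq1$,
$$T^m=\widehat{\bigoplus}_l\Lambda^m\beta_l,\qquad \Sh^m=\widehat{\bigoplus}_l\Lambda^m\,p^{e_m(l)}\beta_l .$$
Write $F=\sum F_l\,p^{e_r(l)}\beta_l$ with $F_l\in\Lambda^r$ and $F_l\to0$. By Lemma \ref{principle}, $F/p^{\nu}\in T^r$. So $p^{e_r(l)-\nu}F_l\in\Lambda^r$ for all $l$.

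If $l<p^{r+s}$, then $e_{r+s}(l)=0$. If $l\geq p^{r+s}$, then
$$e_r(l)-e_{r+s}(l)=\sum_{i=r}^{r+s-1}\lfloor l/p^i\rfloor\geq\sum_{i=1}^sp^i\geq\nu .$$
Hence the elements $p^{e_r(l)-\nu-e_{r+s}(l)}F_l$ lie in $\Lambda^r$ and tend to $0$. This means that $F/p^{\nu}\in\Sh^{r+s}$.

For sharpness take $l=p^{r+s}$. Then $e_r(l)=1+\sum_{i=1}^sp^i$ and $e_{r+s}(l)=1$. So $p^{e_r(l)}\beta_l\in\Sh^r$, while $\beta_l\notin\Sh^{r+s}$.
\end{proof}

\subsection{Shimura curves and higher dimensions}
The formal group of an abelian scheme as in Theorem \ref{T5}, with a Serre--Tate frame at any ordinary point, is a framed family. So Theorem \ref{T5} is a special case of Theorem \ref{main}. It applies, for instance, to connected affine open subsets of smooth integral models of Shimura varieties of Hodge type that meet the ordinary locus. No irreducibility theorem for their Igusa towers is needed. In the following cases the monodromy group is known to be full.

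\begin{corollary}
All four assertions of Theorem \ref{main} hold, with $\Gamma=GL_n(\Z_p)$, for Serre--Tate expansions in the following cases.

1) $p\geq5$, $n=1$, and $X$ is a non-empty open subset of a modular curve or of a Shimura curve over $\mathbb Q$, of sufficiently small level prime to $p$. In the Shimura case we assume that $p$ does not divide the discriminant.

2) $p$ is arbitrary, and $X$ is a non-empty connected affine open subset of the Siegel variety of genus $n$ and principal level $N\geq3$ prime to $p$.
\end{corollary}

\begin{proof}
For modular curves see section 3.1. For a Shimura curve, $\cF$ is the one-dimensional factor of the formal group of the universal false elliptic curve, cut out by an idempotent of $\mathrm{Mat}_2(\Z_p)$. We have $L^2\simeq\Omega^1$, and $L$ is ample on the complete curve; see \cite{shimura,book}. Since $p-1>2$, Serre duality shows that $H^1$ of $L^{p-1}$ vanishes on its special fibre. So $H$ lifts.

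By ampleness $H$ has a zero on the complete curve. At such a point, the Serre--Tate theorem identifies $\cF$ with the universal deformation of the formal group of a supersingular elliptic curve. By Igusa's theorem \cite[\S4.3]{Katz}, the local monodromy of this deformation is already $\Z_p^{\times}$.

In case 2) the ordinary locus is dense, and its monodromy group is $GL_n(\Z_p)$ by \cite[Ch.~V, \S7]{FC}. In both cases, passing to a non-empty open subset of a smooth connected variety does not change the monodromy group.
\end{proof}

\end{document}
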